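\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\Mod{\mathrm{Mod}}
\def\ML{\mathcal{ML}}
\def\T{\mathcal T}
\def\PM{\mathcal P^1\mathcal M}
\def\QM{\mathcal Q^1\mathcal M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}

\begin{document}

\title{Limits of twist tori in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a property of minimal sets which holds for Thurston's earthquake flow and fails for the Teichm\"uller horocycle flow, solving a problem of Arana-Herrera and Wright \cite{AHW}. We also show that neither flow maps continuously to the other by a semiconjugacy or by an orbit preserving injection, even after restricting to an invariant open set.
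\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $g\geq 2$, and consider two bundles over the moduli space of closed surfaces of genus $g$. The bundle $\PM_g$ of unit length measured laminations carries the earthquake flow, and the bundle $\QM_g$ of unit area quadratic differentials carries the horocycle flow. Mirzakhani \cite{Mir} proved that these flows are measurably conjugate, and Calderon and Farre \cite{CF1} extended her conjugacy to a bijection. This bijection is discontinuous, and Wright asked whether some other conjugacy is continuous \cite[Problem 12.3]{Wright}. The following is known.

\begin{theorem}[{\bf Arana-Herrera--Wright} \cite{AHW}]\label{ahw}
No orbifold isomorphism $\PM_g\to\QM_g$ conjugates the earthquake flow to the horocycle flow.
\end{theorem}

The proof compares groups of symmetries. The geodesic flow normalizes the horocycle flow, while the earthquake flow is its own normalizer among orbifold automorphisms. In Problem 1.8 of \cite{AHW}, the authors ask for ``a dynamical, non-group theoretic property that is invariant under topological conjugacies and which holds for exactly one'' of the two flows.

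Here is such a property. Given a flow on a metrizable space, consider continuous maps $F_n$ from a fixed cube $K=[0,1]^k$ to the space, such that each $F_n(K)$ is a minimal set. If the $F_n$ converge uniformly to $F$, we call $F(K)$ a \textbf{tame limit}. The flow has \textbf{unique continuation} if a tame limit which contains a nonempty relatively open subset of another tame limit always contains all of it.

\begin{theorem}\label{invariant}
For all $g\geq 2$, the earthquake flow on $\PM_g$ has unique continuation and the horocycle flow on $\QM_g$ does not.
\end{theorem}

\begin{remark}
Throughout, $\PM_g$ and $\QM_g$ are just topological spaces, and maps are not assumed to respect the orbifold structures. Unique continuation is preserved by every homeomorphism taking orbits to orbits, whether or not it preserves time.
\end{remark}

Theorems \ref{ahw} and \ref{invariant} say nothing about noninvertible maps, or about maps which become continuous when a proper closed invariant set is removed. We rule these out too, in both directions and with no relation between the genera.

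\begin{theorem}\label{main}
Let $g,g'\geq 2$. Let $U$ be a nonempty open invariant subset of one of $\PM_g$ and $\QM_{g'}$, and let $h$ be a continuous map from $U$ to the other which takes orbits into orbits. Then $h$ is not injective, and $h$ does not commute with the flows.
\end{theorem}

In particular, neither flow is a topological factor of the other, and no nonempty invariant open subsets of the two are orbit equivalent.

\begin{remark}
One cannot replace ``open'' by ``of full measure''. By \cite[Theorem A]{CF2}, the bijection of Calderon and Farre is continuous wherever the lamination is maximal.
\end{remark}

\begin{remark}
Problem 1.9 of \cite{AHW} asks for all topological joinings of the two flows. We do not classify these, but Theorem \ref{main} shows that no closed invariant subset of the product is a graph over a nonempty open subset of either factor. Indeed, by Baire's theorem such a function would take some smaller open set into a compact set. Having closed graph, it would be continuous there, and so on the union of the orbits through that set.
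\end{remark}

The strategy for Theorem \ref{main} is taken from Leininger's proof that certain surface subgroups of the mapping class group have no Cannon--Thurston map \cite{Lein}. Iterating a multitwist drives a lamination toward a point of a simplex, and that point records ratios of intersection numbers. A continuous equivariant map therefore forces equalities between such ratios, and these can be contradicted. In our setting an orbit directed by a multicurve follows multitwists, and its asymptotic direction records ratios of lengths. Sending the weight of one curve to zero, we find that $h$ either collapses the twisting about that curve or makes its hyperbolic and flat lengths correspond up to a constant. Flat lengths are piecewise linear, and hyperbolic lengths are too far from linear to match them.

We also borrow two ideas from \cite{AHW}. Minimal sets are used there to recognize multicurves, following Smillie and Weiss \cite{SW}, and Lemma 4.3 there compares lengths by adding a second curve with small weight.

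%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The flows revisited}\label{flowsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S$ be a closed oriented surface of genus $g$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. We write $\ML$ for the space of measured laminations, identified with measured foliations. Curves are essential, simple, closed and taken up to isotopy. The two bundles are the quotients by $\Mod$ of the manifolds
\begin{align*}
\mathcal P&=\{(X,\lambda)\in\T\times\ML \mid \ell_X(\lambda)=1\},\\
\mathcal Q&=\{(\nu,\lambda)\in\ML\times\ML\mid \nu \text{ and }\lambda\text{ fill } S,\ i(\nu,\lambda)=1\}.
\end{align*}
Here a quadratic differential is recorded by its vertical and horizontal foliations $\nu$ and $\lambda$ \cite{GM}.

Let $Z$ be either space, $\pi:Z\to Z/\Mod$ the projection, and $\phi_t$ the flow. The group $\Mod$ acts properly discontinuously and commutes with $\phi_t$. On $Z$ the flow is a free and proper action of $\R$. For $\mathcal P$ this follows from the earthquake theorem \cite{Ker1}, and for $\mathcal Q$ from the fact that the Teichm\"uller distance moved in time $t$ is a proper function of $t$ alone.

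For $x\in Z$ we write $\lambda_x$ for the second coordinate, and we call the fibers of $x\mapsto\lambda_x$ \textbf{leaves}. For a curve $a$, let $L_x(a)$ be $\ell_X(a)$ or $i(\nu,a)$, according to the case.

Suppose $\lambda_x$ is a weighted multicurve. Then $L_x(a)>0$ whenever $i(a,\lambda_x)=0$. Given a pants decomposition containing the support of $\lambda_x$, the first coordinate of $x$ has Fenchel--Nielsen or Dehn--Thurston coordinates $L(a),\theta_a$, where $\theta_a$ denotes the twist parameter divided by $L(a)$. For a set $D$ of the pants curves and $v=\sum v_aa\in\R^D$, let $\tau_vx$ be the result of adding $v_a$ to each $\theta_a$, keeping $\lambda_x$ fixed. This amounts to cutting along $D$ and regluing, so it does not depend on the pants decomposition. For $v\in\Z^D$, $\tau_v$ is the action of a multitwist, denoted $T^v$.

In $\mathcal Q$ the point $x$ is a union of horizontal cylinders, one for each curve of $\lambda_x$, glued to metric spines of the complementary subsurfaces. If $a$ lies in one of these subsurfaces, then $L_x(a)$ is the length of the reduced edge path representing it. Twisting about a curve outside the support of $\lambda_x$ can eventually destroy the filling condition, so in general it is defined only for small $v$.

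In both cases, if $\lambda_x=\sum w_aa$ then
\begin{equation}\label{flow}
\phi_tx=\tau_{t\,m(x)}x,\qquad\text{where}\qquad m(x)=\sum\frac{w_a}{L_x(a)}\,a.
\end{equation}

Let $t_a$ be the vector field which twists about $a$ at unit speed, so that $L(a)t_a$ generates $s\mapsto\tau_{sa}$. Up to a constant factor, $t_a$ is the Hamiltonian field of $L(a)$. This holds for the Weil--Petersson form on $\T$ \cite{Wol}, and for Thurston's form on $\{i(\cdot,a)>0\}\subset\ML$ \cite{Pap}. In train track charts Thurston's form is constant and $i(\cdot,a)$ is piecewise linear.

\begin{lemma}\label{leaves}
Let $c$ be a curve and $w>0$.
\begin{enumerate}
\item Every point of the leaf of $wc$ has arbitrarily small neighborhoods $N\cong B\times\Omega$, with $B$ and $\Omega\subset\ML$ open balls, in which $x\mapsto\lambda_x$ is the projection to $\Omega$.
\item There are finitely many curves $d$ with $i(c,d)=0$ whose fields $t_d$ span the tangent spaces of this leaf. In $\mathcal Q$ this holds on the interiors of the pieces of a locally finite polyhedral decomposition of the leaf, on each of which the $L(d)$ are affine and the $t_d$ are constant.
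\end{enumerate}
\end{lemma}

\begin{proof}
In $\mathcal Q$, the map $(\nu,\lambda)\mapsto([\nu],\lambda)$ is an open embedding into $\mathbb P\ML\times\ML$. In $\mathcal P$ we apply the implicit function theorem, since the differential of $X\mapsto\ell_X(\lambda)$ is jointly continuous in $X$ and $\lambda$ \cite{Ker2} and is nonzero for $\lambda=wc$. This proves (1).

For (2), extend $c$ to a pants decomposition. Take all the pants curves and, for each pants curve $a\neq c$, a dual curve and its image under $T^a$. Their lengths determine every coordinate except $\theta_c$ \cite[Expos\'es 6 and 7]{FLP}. This is also true infinitesimally: in $\T$ by strict convexity of length under twisting, and in $\ML$ wherever the lengths are linear. So the common kernel of their differentials is the line spanned by $t_c$. The Hamiltonian fields then span the symplectic complement of $t_c$, which is the tangent space to the level set of $L(c)$.
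\end{proof}

We call the sets $B\times\{\lambda\}$ in (1) \textbf{plaques}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal sets and their limits}\label{minimalsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose $\lambda_x$ is a weighted multicurve with support $D$. Let $V(x)\subset\R^D$ be the smallest rational subspace containing $m(x)$, and set
$$A(x)=\{\tau_vx\mid v\in V(x)\}.$$
This is a properly embedded affine space, and $A(y)=A(x)$ for every $y\in A(x)$. Its $\Mod$--translates are therefore equal or disjoint. The multitwists in $V(x)\cap\Z^D$ act on it cocompactly, so they have finite index in its stabilizer $G(x)$, and the translates are locally finite. Thus the translates are the components of $\pi^{-1}(\pi A(x))$.

An element $\gamma\in G(x)$ permutes $D$ and fixes $m(x)$. The fixed space of a permutation is rational, so $\gamma$ acts on $A(x)$ as a translation. If $\gamma^k=T^v$ with $k>0$, then the translation vector is
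$$u(\gamma)=v/k.$$
A multitwist determines its curves and exponents. Hence $u(\gamma)$, as a rational combination of curves, depends on $\gamma$ and \emph{not} on $x$.

It follows that $\pi A(x)$ is a torus with universal cover $A(x)$, and by (\ref{flow}) it is a minimal set. We need the converse, which is due to Smillie and Weiss \cite{SW} for the horocycle flow and is \cite[Theorem 2.2]{AHW} for the earthquake flow.

\begin{theorem}\cite{SW,AHW}\label{minimal}
If $\pi(x)$ lies in a compact minimal set of either flow, then $\lambda_x$ is a weighted multicurve.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{invariant}]
We begin with the earthquake flow. Let $F_n\to F$ define a tame limit $\Lambda$. By Theorem \ref{minimal}, $F_n$ lifts to a map $\tilde F_n:K\to A(x_n)$, where $x_n=\tilde F_n(0)$.

The lifts can be chosen to have images in one compact set. To see this, cover $\Lambda$ by the projections of finitely many relatively compact open sets $O_i\subset\mathcal P$, each equal to or disjoint from each of its own translates. Subdivide $K$ into cubes, each of which is mapped into some $\pi(O_i)$ by $F$, and so by $F_n$ for large $n$. Then $\tilde F_n$ maps each small cube into a single translate of an $O_i$, and for the first cube we may take this to be $O_i$ itself. Every translate meets only finitely many others, and the number of cubes is fixed, so only finitely many translates occur.

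The $G(x_n)$--translates of $K_n=\tilde F_n(K)$ cover the connected set $A(x_n)$. Therefore $G(x_n)$ is generated by elements $\gamma$ with $\gamma K_n\cap K_n\neq\emptyset$, and these belong to a fixed finite subset of $\Mod$. After passing to a subsequence, $G(x_n)=G$ is constant and $x_n$ converges to some $x$. The vectors $u(\gamma)$, $\gamma\in G$, span $V(x_n)$, so $V(x_n)=V$ is constant too. Taking limits over a compact fundamental domain for the integer lattice of $V$, we obtain
$$\Lambda=\pi(\Pi),\qquad \Pi=\{\tau_vx\mid v\in V\}\subset\T\times\{\lambda_x\}.$$
In Fenchel--Nielsen coordinates $\Pi$ is an affine subspace. So it is a connected real analytic submanifold of $\T$, cut out by globally defined real analytic functions.

Suppose a second tame limit $\Lambda'=\pi(\Pi')$ contains a nonempty open subset of $\Lambda$. By Baire's theorem some translate $\gamma\Pi'$ contains a nonempty open subset of $\Pi$. By analyticity $\Pi\subset\gamma\Pi'$, and hence $\Lambda\subset\Lambda'$.

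We turn to the horocycle flow. Choose a multicurve $C$ whose complement consists of pairs of pants and one four--holed sphere $\Sigma$, such that two boundary components of $\Sigma$ are the two sides of one curve $c\in C$. Give $c$ length $5$ and every other curve of $C$ length $3$, so that $\Sigma$ has boundary lengths $5,5,3,3$. Choose positive weights on $C$ giving total area one, and call the result $\lambda$.

Let $y\subset\Sigma$ be a curve with one long and one short boundary component on each side, and let $r\in\{4,6\}$. Consider the set $\Pi(y,r)$ of pairs $(\nu,\lambda)$ for which $\nu$ gives $C$ the chosen lengths and $i(\nu,y)=r$. It is parametrized by the $3g-3$ twists about $C\cup y$. Each of these pairs is realized by a flat surface, as follows. On the pairs of pants of $S-C$ we use theta graphs with edges of length $3/2$. The spine of $\Sigma$ is a circle of length $r$ representing $y$, with one arc attached on each side. The first arc joins the ends of an interval $I$ of the circle, and the second joins the ends of an interval $J$. The lengths are
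$$\begin{array}{c|c|c}
r&\text{each of } I,J&\text{each arc}\\ \hline
4&1&2\\
6&2&1
\end{array}$$
and twisting about $y$ slides $I$ past $J$. In every position this graph is a spine with boundary lengths $5,5,3,3$. Thus $\Pi(y,r)$ is a properly embedded copy of $\R^{3g-3}$ in $\mathcal Q$.

Its projection is a tame limit. Indeed, choose $\lambda_n\to\lambda$ with support $C\cup y$, with area one and with rationally independent moduli. Let $F_n$ send a point of the unit cube of twist parameters to the corresponding $\pi(\nu,\lambda_n)$. Then the $F_n$ have minimal images and converge uniformly to a map onto $\pi\Pi(y,r)$.

Put $\Pi'=\Pi(y,4)$, and take a small open ball $O\subset\Pi'$ on which $I$ and $J$ are disjoint. Replacing $I$ and $J$ by the two attached arcs turns the circle into an embedded loop of length $6$. This loop represents a curve $z$, the same throughout $O$, which again has one long and one short boundary component on each side. So $O$ is also an open subset of $\Pi=\Pi(z,6)$.

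The translates of $\Pi$ are closed and locally finite, so we may shrink $O$ until every translate meeting it contains it. By invariance of domain $O$ is then open in the union of the translates. Hence $\pi(O)$ is open in $\pi(\Pi)$, and it is contained in $\pi(\Pi')$.

On the other hand, a surface in $\Pi$ with $I=J$ has a horizontal saddle connection of length $4$, while those on surfaces in $\Pi'$ all have length at most $3$. So $\pi(\Pi)\not\subset\pi(\Pi')$, and unique continuation fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first record how hyperbolic length behaves under iteration of a Dehn twist.

\begin{lemma}\label{twist}
Let $d$ and $d_0$ be curves meeting once, and let $d_n$ be the image of $d_0$ under the $n$th power of the Dehn twist about $d$. Let $X_0,\dots,X_k\in\T$ satisfy $\ell_{X_0}(d)<\dots<\ell_{X_k}(d)$.
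\begin{enumerate}
\item If $\sum\kappa_j\ell_{X_j}(d_n)=0$ for infinitely many $n>0$, then every $\kappa_j$ is zero.
\item If tangent vectors $\eta_0$ at $X_0$ and $\eta_1$ at $X_1$ satisfy $\eta_0(\ell(d_n)^2)=\eta_1(\ell(d_n)^2)$ for all large $n$, then $\eta_0(\ell(d))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell(d)$ and $\ell_n=\ell(d_n)$. Trigonometry in a one--holed torus \cite[Chapter 3]{Buser} gives
$$\cosh(\ell_n/2)=R\cosh\big((n\ell+\vartheta)/2\big),$$
where $R>1$ and $\vartheta$ are analytic functions on $\T$. Solving for $\ell_n$, we get
$$\ell_n=n\ell+f+\Phi(R,e^{-n\ell-\vartheta}),\qquad f=\vartheta+2\log R,$$
where $\Phi(R,s)=2(1-R^{-2})s+O(s^2)$ is analytic near $s=0$. Put $q=2(1-R^{-2})e^{-\vartheta}>0$. Then, for any tangent vector $\eta$,
\begin{align*}
\ell_n&=n\ell+f+qe^{-n\ell}+O(e^{-2n\ell}),\\
\tfrac12\eta(\ell_n^2)&=(n\ell+f)\big(n\,\eta(\ell)+\eta(f)\big)-n^2\ell q\,\eta(\ell)e^{-n\ell}+O(ne^{-n\ell}).
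\end{align*}
In either hypothesis the terms which are polynomial in $n$ must cancel, since the others tend to zero. In (1), the exponential term of the first nonzero $\kappa_j$ would then dominate everything remaining. In (2), so would the term containing $n^2\eta_0(\ell)$, if it were nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U\subset Z/\Mod$ and $h:U\to Z'/\Mod'$, and let $\tilde U=\pi^{-1}(U)$. We use the notation of the previous sections in both $Z$ and $Z'$. We assume that $h$ is injective or commutes with the flows, and seek a contradiction.

The order of the stabilizer of a point of $Z'$ is upper semicontinuous and constant along orbits. We replace $U$ by the open invariant subset on which this order, evaluated at the image under $h$, is least. On the set of points of $Z'$ whose stabilizer has that order, $\pi$ is a covering map onto its image. So $h\circ\pi$ lifts over any simply connected manifold mapping to $\tilde U$, and any two such lifts differ by an element of $\Mod'$.

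The lift over an orbit lies in countably many orbits of $Z'$. These are closed and disjoint, so by Sierpi\'nski's theorem it lies in one. It therefore has the form $t\mapsto\phi_{\sigma(x,t)}x'$. The cocycle $\sigma$ is $\Mod$--invariant, and it is continuous because the flow on $Z'$ is free and proper. Under either assumption on $h$, it is strictly monotone in $t$. On a compact minimal set $|\sigma(\cdot,1)|$ is bounded away from zero, so there $h$ takes orbits onto orbits. Thus $h$ takes compact minimal sets onto compact minimal sets.

Now suppose $x\in\tilde U$ and $\lambda_x$ is a weighted multicurve. Then $A(x)\subset\tilde U$, because the complement of $U$ is closed and invariant. By Theorem \ref{minimal} and the description preceding it,
\begin{equation}\label{planes}
\text{a lift of $h$ maps any connected subset of $A(x)$ into a single $A(x')$.}
\end{equation}

Weighted curves are dense in $\ML$, so $\tilde U$ meets the leaf of some $wc$. Fix a neighborhood $N\subset\tilde U$ as in Lemma \ref{leaves} and a lift $H:N\to Z'$. Let $W\subset N$ be the plaque of $wc$.

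\begin{claim}\label{fibers}
There is a continuous map $\psi$ with $\lambda_{H(x)}=\psi(\lambda_x)$ for all $x\in N$.
\end{claim}

\begin{proof}
Suppose $x\in N$ and $\lambda_x$ is supported on one curve $a$. Let $d\neq a$ be a curve disjoint from $a$. Changing only the second coordinate, approximate $x$ by points $x_n$ whose laminations have support $a\cup d$ and for which $m(x_n)$ has irrational slope. Then $A(x_n)$ contains every $\tau_{sd}x_n$. By (\ref{planes}) and continuity, $\lambda_{H(\tau_{sd}x)}$ is constant for small $s$. The same holds for $d=a$, since twisting about $a$ follows the flow.

By Lemma \ref{leaves}(2) and continuity, $\lambda_{H(x)}$ is constant on the plaque of every weighted curve. Weighted curves are dense, so it is constant on every plaque.
\end{proof}

Let $C$ be the support of the weighted multicurve $\psi(wc)$, and fix $e\in C$. The next claim gives the ratios that $h$ must respect.

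\begin{claim}\label{ratios}
The ratios $r_a=m(Hx)_a/m(Hx)_e$, which vanish for $a\notin C$, are independent of $x\in W$. For each curve $d\neq c$ disjoint from $c$, there are a multicurve $D\supset C$ and a vector $\beta=\beta(d)\in\R^D$ with the following properties.
\begin{enumerate}
\item For $x\in W$ and small $s$, we have $H(\tau_{sd}x)=\tau_vH(x)$ for some $v\in\R^D$ with $v_a-r_av_e=s\beta_a$ for all $a\in D$.
\item No two of the $\beta_a$ with $a\in D-C$ have opposite signs. For each such $a$, the function $\beta_aL_{H(x)}(a)/L_x(d)$ is constant on $W$.
\end{enumerate}
\end{claim}

\begin{proof}
We will take $D$ to be the support of $\psi(wc+\eps d)$ for small $\eps>0$. Since (1) determines $\beta$ and $W$ is connected, it is enough to work near one point of $W$.

Take a pants decomposition containing $c$ and $d$, and let $b$ range over a small open box in all the coordinates except $L(c)$. For $0\leq\eps<\eps_0$, let $x(b,\eps)\in N$ be the point with these coordinates and with lamination $wc+\eps d$. Writing $L=L(d)$, we have $L(c)=(1-\eps L)/w$. So $m(x(b,\eps))$ has entries and slope
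\begin{equation}\label{slope}
m_c=\frac{w^2}{1-\eps L},\qquad m_d=\frac{\eps}{L},\qquad\rho=\frac{m_d}{m_c}=\frac{\eps(1-\eps L)}{w^2L}.
\end{equation}
For small $\eps_0$ and $\eps>0$, the slope increases strictly with $\eps$ and decreases strictly with $L$. Its level sets $\Sigma_\rho$, $\rho>0$, are thus contractible, and each projects onto an open interval of values of $\eps$.

The path $\tau_{sc}x(b,0)$, $0\leq s\leq 1$, is part of an orbit. If the box and $\eps_0$ are small, all the paths $\tau_{sc}x(b,\eps)$ therefore lie in $\tilde U$. Lifting $h$ over this family, we find one $\gamma_1\in\Mod'$ such that the lift starting at $H(x)$ always ends at $\gamma_1H(x)$. For $\eps=0$ this endpoint is $\phi_tH(x)$ with $t\neq0$. Hence $u^1=u(\gamma_1)$ is a nonzero multiple of $m(Hx)$. It follows that $u^1$ has support $C$ and that $r_a=u^1_a/u^1_e$ is constant. The weights $\psi(wc)$ are constant on $W$ and have total length one, so $L_{H(x)}(e)$ is constant on $W$ as well.

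Now let $\rho$ be irrational. For $x\in\Sigma_\rho$ the whole plane $\tau_{s_1c+s_2d}x$ lies in $\tilde U$. Lift $h$ to a map $\hat H(x,s_1,s_2)$ on $\Sigma_\rho\times\R^2$ with $\hat H(x,0,0)=H(x)$. Adding one to $s_1$ changes $\hat H$ by $\gamma_1$, and adding one to $s_2$ changes it by an element $\gamma_2$ which depends only on $\rho$. Put $u^2=u(\gamma_2)$. By (\ref{planes}),
\begin{equation}\label{affine}
\hat H(x,s_1,s_2)=\tau_vH(x),\qquad v=s_1u^1+s_2u^2+p_x(s_1,s_2),
\end{equation}
where $p_x$ is continuous, $\Z^2$--periodic, and zero at the origin. Following the orbit of $x$ gives
\begin{equation}\label{direction}
\sigma(x,t)\,m(Hx)=t\,(m_cu^1+m_du^2)+O(1).
\end{equation}
Letting $t\to\infty$, we see that $m(Hx)$ is a nonzero multiple of $u^1+\rho u^2$.

In particular the support of $\lambda_{H(x)}$ is constant on $\Sigma_\rho$. By Claim \ref{fibers} this support depends only on $\eps$, and the intervals swept out by the irrational level sets cover $(0,\eps_0)$. So it is one multicurve $D$ for all $\eps>0$, and $C\subset D$ by continuity.

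For $a\in D$, the ratio $m(Hx)_a/m(Hx)_e$ takes a single value $r_a(\rho)>0$ on $\Sigma_\rho$. Let $\zeta$ be the linear functional $v\mapsto v_a-r_a(\rho)v_e$, and set $\beta_a(\rho)=\zeta(u^2)$. This functional vanishes on $m(Hx)$ and on $u^1+\rho u^2$. As $h$ takes orbits into orbits, (\ref{affine}) shows that $\zeta\circ p_x$ is constant on lines of slope $\rho$. Being periodic and continuous, it is zero. Thus for $x\in\Sigma_\rho$ and small $s$,
$$H(\tau_{sd}x)=\tau_vH(x),\qquad v\in\R^D,\qquad v_a-r_a(\rho)v_e=s\beta_a(\rho).$$
Fix $b$ and $s\neq0$, and let $\eps\to0$ keeping $\rho$ irrational. The vector $v$ converges, since it is a difference of twist coordinates, and $r_a(\rho)\to r_a$. Hence $\beta_a(\rho)$ has a limit $\beta_a$ as $\rho\to0$. This limit cannot depend on $b$ or $s$, and (1) follows.

Finally let $a\in D-C$. Then $u^1_a=0$, and $\zeta(u^1+\rho u^2)=0$ becomes
$$\rho\,\beta_a(\rho)=u^1_e\,r_a(\rho).$$
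So $\beta_a(\rho)$ has the sign of $u^1_e$. By the definition of $m$ we can rewrite this equation as
$$\frac{\rho}{\eps}\,\beta_a(\rho)\,\frac{L_{H(x)}(a)}{L_{H(x)}(e)}=\frac{u^1_e}{\eps}\cdot\frac{\psi(wc+\eps d)_a}{\psi(wc+\eps d)_e}.$$
The right side does not depend on $b$. Compare two values of $b$, and let $\eps\to0$ keeping both slopes irrational. Since $\rho/\eps\to1/(w^2L)$ and $L_{H(x)}(e)$ is constant on $W$, we obtain (2).
\end{proof}

Call $d$ \textbf{active} if $\beta(d)_a\neq0$ for some $a\notin C$. Fix twist coordinates on $Z'$ for a pants decomposition containing $C$, and for $a\in C$ define a continuous function on $W$ by $F_a=(\theta_a-r_a\theta_e)\circ H$. If $d$ is inactive, then the vector $v$ in Claim \ref{ratios}(1) is supported on $C$, and so
\begin{equation}\label{derivative}
t_dF_a=\frac{\beta(d)_a}{L(d)}.
\end{equation}
So far we have not used that the two flows are different.

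\begin{claim}\label{vanish}
There is a curve $d$ with $\beta(d)=0$.
\end{claim}

\begin{proof}
Suppose first that $Z=\mathcal Q$, so that the target is hyperbolic. Work in the interior of one of the polyhedral pieces of Lemma \ref{leaves}(2). The leaf has codimension one in a symplectic space of dimension at least six, so it is not isotropic. Therefore two of the curves in that lemma, $d_1$ and $d_2$, satisfy
$$t_{d_1}L(d_2)=-t_{d_2}L(d_1)=\omega$$
for a constant $\omega\neq0$. Neither of them is $c$.

If $d_2$ were active, Claim \ref{ratios}(2) would give a curve $a$ disjoint from $C$ whose hyperbolic length at $H(x)$ is a constant multiple of $L_x(d_2)$. This length would be a nonconstant affine function of $s$ along $H(\tau_{sd_1}x)$. By Claim \ref{ratios}, apart from twisting about $C$, that path is either constant or a left or right earthquake at constant speed along a weighted multicurve. Twisting about $C$ does not affect the length of $a$. Along an earthquake the length of a curve is constant or strictly convex \cite{Ker1}, a contradiction. So $d_2$ is inactive, and by symmetry so is $d_1$.

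The constant fields $t_{d_1}$ and $t_{d_2}$ commute. Equating the mixed derivatives of $F_a$ in (\ref{derivative}) gives
$$\frac{\beta(d_1)_a}{L(d_1)^2}+\frac{\beta(d_2)_a}{L(d_2)^2}=0\qquad\text{for all }a\in C.$$
Since $L(d_1)$ and $L(d_2)$ vary independently, $\beta(d_1)=0$.

Now suppose that $Z=\mathcal P$, so that the target is flat. Choose a one--holed torus in $S-c$, and curves $d,d_n$ in it as in Lemma \ref{twist}. We show that $d_n$ is inactive for all large $n$. The spine of $H(x)$ has one of countably many isotopy types in the complement of $C$, while $\ell(d)$ takes uncountably many values on $W$. So for some type, with $k$ edges say, there are points $x_0,\dots,x_k\in W$ of that type with distinct values of $\ell(d)$. Their vectors of edge lengths satisfy a nontrivial linear relation, with coefficients $\kappa_j$. Then
$$\sum\kappa_jL_{H(x_j)}(a)=0$$
for every curve $a$ disjoint from $C$. By Claim \ref{ratios}(2), the hyperbolic lengths of every active curve satisfy the same relation. Lemma \ref{twist}(1) now shows that only finitely many $d_n$, $n>0$, are active.

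In particular the torus contains an inactive nonseparating curve. Starting again with this curve as $d$, we may assume that $d$ and all $d_n$ with $n$ large are inactive.

Choose an open subset of $W$ on which the span of the fields of the inactive curves has maximal dimension, and on which finitely many of these fields form a basis for it. Every other such field is a combination of these with smooth coefficients. Fix $a\in C$. The identities (\ref{derivative}) hold in the sense of distributions, so their right sides satisfy the same linear relations as the fields. At each point of our open set there is thus a covector taking the value $\beta(d')_a/\ell(d')$ on $t_{d'}$ for every inactive $d'$. By symplectic duality there is a tangent vector $\eta$ to $\T$ at that point with
$$\eta\big(\ell(d')^2\big)=2\beta(d')_a\qquad\text{for every inactive }d'.$$
The right side does not depend on the point. Applying Lemma \ref{twist}(2) at two points with different values of $\ell(d)$ gives $\beta(d)_a=0$. Since $a\in C$ was arbitrary and $d$ is inactive, $\beta(d)=0$.
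\end{proof}

Fix $d$ as in Claim \ref{vanish} and $x\in W$. By Claim \ref{ratios}(1), $H(\tau_{sd}x)$ lies on the orbit of $H(x)$ for all small $s$. Recall that $h$ maps the closed orbit of $\pi(x)$ onto the orbit of $h\pi(x)$. If $h$ were injective, the arc $\pi(\tau_{sd}x)$ would therefore lie in the orbit of $\pi(x)$, and the arc $\tau_{sd}x$ would lie in $A(x)$. But $\theta_d$ is constant on $A(x)$. So $h$ is not injective.

It must then commute with the flows, so that $\sigma(x,t)=t$. In the notation of the proof of Claim \ref{ratios}, equation (\ref{direction}) now gives
$$m(Hx)=m_cu^1+m_du^2.$$
This shows that $u^2$ extends to a continuous function of $\rho>0$. It is a rational vector for all irrational $\rho$, so it takes countably many values and is constant. Consequently $0=\beta_a=u^2_a-r_au^2_e$ for all $a\in D$, which means that $u^2=\kappa u^1$ for some $\kappa\in\R$. Hence
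$$m(Hx)=(m_c+\kappa m_d)\,u^1.$$
Fix a small $\eps>0$. By Claim \ref{fibers} the weights $w_a$ of $\lambda_{H(x)}$ are the same for all $x=x(b,\eps)$, and the normalization in $Z'$ says that $\sum w_a^2/m(Hx)_a=1$. So $m_c+\kappa m_d$ is independent of $b$. By (\ref{slope}), however,
$$m_c+\kappa m_d=\frac{w^2}{1-\eps L}+\frac{\kappa\eps}{L},$$
which is not constant on any interval of values of $L$. This contradiction proves the theorem.
\end{proof}

\end{document}
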